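\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[left=25mm,right=25mm,top=25mm,bottom=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathfrak{L}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
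\begin{center}
{\LARGE Fractional Kolmogorov equations with singular\\[1mm]
paracontrolled data via a Volterra equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip\hrule\medskip
\noindent We give a short proof of the theorem of Kremp and Perkowski on existence and
uniqueness for backward fractional Kolmogorov equations with an enhanced Besov drift
beyond the Young regime and singular paracontrolled data. The unknown is the source term
of the equation. Its two paracontrolled components satisfy a linear Volterra equation
with an integrable kernel on a fixed Banach space, and a Neumann series solves this
equation on the whole time interval. Time regularity is obtained afterwards from the
product rule. The proof covers the full range of parameters and shows that the
paracontrolled remainder blows up no faster than the data.
\medskip\hrule\bigskip

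\section{Introduction}

Backward Kolmogorov equations are a basic tool for solving stochastic differential
equations whose drift is a distribution. For Brownian noise, Flandoli, Issoglio and Russo
\cite{FIR} used them for drifts of regularity better than $-1/2$. Rougher drifts were
treated by Delarue and Diel \cite{DD} in dimension one, and by Cannizzaro and Chouk
\cite{CC} in any dimension with the paracontrolled calculus of \cite{GIP}. Kremp and
Perkowski extended the theory to stable noise in \cite{KP22} and to singular data in
\cite{KP}. This article gives a simpler proof of the main theorem of \cite{KP}.

The equation is
\begin{equation}\label{eq:pde}
(\partial_t-\La+V\cdot\nabla)u=f,\qquad u(T,\cdot)=u^T,
\end{equation}
on $[0,T]\times\R^d$. Here $-\La$ generates a symmetric stable semigroup $(P_t)$ of index
$\alpha\in(1,2]$, and $V$ has Besov regularity $\beta<0$. One expects $\nabla u$ to have
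regularity $\alpha+\beta-1$, so in the \emph{rough regime}
$\beta\in(\frac{2-2\alpha}{3},\frac{1-\alpha}{2}]$ Bony's estimates do not define
$V\cdot\nabla u$. According to \cite[Theorem~4.7]{KP}, there is nevertheless a unique
paracontrolled solution if $V$ is enhanced and the data have the form
\[
f=f^\sharp+f'\prec V,\qquad u^T=u^{T,\sharp}+u^{T,\prime}\prec V_T .
\]
The proof in \cite{KP}, the only one known to us, is a contraction argument for the
solution, its Gubinelli derivative and its remainder. It works on short time intervals,
balances three blow-up exponents by interpolation, and then patches the local solutions.
Its main ingredient is a long estimate for the time increments of a commutator
\cite[Lemma~3.4]{KP}.

We solve instead for $F=V\cdot\nabla u-f$. Formally,
\begin{equation}\label{eq:formal}
F_t=V_t\cdot\nabla P_{T-t}u^T-f_t+\int_t^T V_t\cdot\nabla P_{r-t}F_r\,dr .
\end{equation}
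Every product in \eqref{eq:formal} is classical, because $P_{r-t}$ is smoothing for $r>t$.
The only issue is integrability at $r=t$. If $F_r=F'\prec V_r+F^\sharp$, then
$V_t\cdot\nabla P_{r-t}F_r$ has the same form with $V_t$ in place of $V_r$, and the
enhancement bounds its two components by $(r-t)^{-\gamma'}$ with $\gamma'<1$. The terminal
condition has this form as well. Thus \eqref{eq:formal} is a weakly singular linear
Volterra equation for the pair $(F',F^\sharp)$. Solving it requires no time regularity,
interpolation or patching. The regularity of the remainder then follows from the product
rule and the Schauder estimate. All spatial commutators are controlled by the single
bound \eqref{eq:block}. The only results from harmonic analysis that we quote are
Bernstein's inequality and Bony's estimates.

The function spaces, the two-time enhancement and the notion of solution are those of
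\cite{KP}. Solving a Volterra equation for the source term is Levi's parametrix method
\cite{Friedman}. For distributional drifts in the Young regime, Duhamel and parametrix
expansions appear in \cite{PvZ,Fitoussi,MP}. Our contribution is to run the method on
paracontrolled pairs and to identify the result with the paracontrolled solution. The
bound \eqref{eq:block} is a version of the commutator estimates in \cite[Section~2]{GIP}
and \cite[Lemma~5.3.20]{Perkowski}, and applying the heat operator to a paraproduct is
the usual first step of the paracontrolled approach. Frequency-localized heat kernel
bounds for singular L\'evy measures can be found in \cite{HWW}. We derive ours from the
standard separation of small and large jumps, used for instance in \cite{Sztonyk}.

Section~\ref{sec:prelim} fixes the notation and states the two spatial estimates, which
are proved in Appendix~\ref{app}. Section~\ref{sec:schauder} contains the estimates in
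blow-up spaces. In Section~\ref{sec:solve} we prove the theorem and deduce the local
Lipschitz continuity of the solution map.

\section{Preliminaries}\label{sec:prelim}

Fix $T>0$, $\alpha\in(1,2]$ and $p\in[1,\infty]$. Constants in $\lesssim$ may depend on
$T$, $d$, $\La$ and the exponents. Let $(\chi_j)_{j\ge-1}$ be a standard dyadic partition
of unity \cite[Section~2.2]{BCD}. We write $\Delta_j=\cF^{-1}\chi_j\cF$ and
$S_i=\sum_{j<i}\Delta_j$, where $\cF u(z)=\int e^{-2\pi \mathrm{i}\langle x,z\rangle}u(x)\,dx$.
As in \cite{KP}, $\cC^\theta_p$ is the space of tempered distributions with
$2^{j\theta}\norm{\Delta_ju}_{L^p}\to0$ as $j\to\infty$, with the norm
\[
\norm{u}_{\theta,p}=\sup_{j\ge-1}2^{j\theta}\norm{\Delta_ju}_{L^p}.
\]
For $p=\infty$ we omit the index $p$. We call $u$ smooth if it lies in $\cC^\theta_p$ for
all $\theta$. Smooth elements are dense, since $S_nu\to u$ in $\cC^\theta_p$. Moreover
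$\cC^\theta_p\subset L^p\subset\cC^{-\theta}_p$ for $\theta>0$, and Bernstein's inequality
gives $\norm{\nabla\Delta_ju}_{L^p}\lesssim2^j\norm{\Delta_ju}_{L^p}$.

The product is decomposed as $uv=u\prec v+u\succ v+u\odot v$, where
\[
u\prec v=v\succ u=\sum_iS_{i-1}u\,\Delta_iv,\qquad
u\odot v=\sum_{|i-j|\le1}\Delta_iu\,\Delta_jv .
\]
For $\{p_1,p_2\}=\{p,\infty\}$, Bony's estimates (\cite[Theorems~2.82 and~2.85]{BCD},
\cite[Theorem~A.1]{PvZ}) read
\begin{equation}\label{eq:bony}
\begin{aligned}
\norm{u\prec v}_{b+\min(a,0),p}&\lesssim\norm{u}_{a,p_1}\norm{v}_{b,p_2}&&\text{if }a\ne0,\\
\norm{u\odot v}_{a+b,p}&\lesssim\norm{u}_{a,p_1}\norm{v}_{b,p_2}&&\text{if }a+b>0 .
\end{aligned}
\end{equation}

\begin{definition}
For $\alpha<2$, let $\nu$ be a finite symmetric measure on the unit sphere whose support
spans $\R^d$, and set $\psi(z)=\int|\langle z,\xi\rangle|^\alpha\nu(d\xi)$. For $\alpha=2$
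set $\psi(z)=2\pi^2|z|^2$. We write $\La=\psi(D)$ and $P_\tau=e^{-\tau\psi}(D)$, where a
multiplier $m$ acts by
$\Delta_jm(D)w=\cF^{-1}(m\chi_j)*\sum_{|i-j|\le1}\Delta_iw$.
\end{definition}

The symbol $\psi$ need not be smooth away from the origin, as the example
$\sum_l|z_l|^\alpha$ shows. We only need a first moment of the kernels:
\[
N_j(m)=\int_{\R^d}|\cF^{-1}(m\chi_j)(y)|\,(1+2^j|y|)\,dy .
\]

\begin{lemma}[Kernel bounds]\label{lem:kernel}
There is $c>0$ such that for all $j\ge-1$, $\tau\in[0,T]$ and $1\le l\le d$,
\[
N_j(\psi)\lesssim2^{j\alpha},\qquad
N_j(e^{-\tau\psi})+2^{-j}N_j(z_le^{-\tau\psi})\lesssim e^{-c\tau2^{j\alpha}} .
\]
\end{lemma}

\begin{lemma}[Block estimates]\label{lem:block}
Let $m$ be one of the multipliers in Lemma~\ref{lem:kernel}, including $m=1$. Let
$\sigma\in(0,1)$ and $b\in\R$. Then
\begin{align}
\norm{\Delta_jm(D)w}_{L^p}&\lesssim N_j(m)\,2^{-jb}\norm{w}_{b,p},\label{eq:young}\\
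\norm{\Delta_jm(D)(g\prec v)-g\,\Delta_jm(D)v}_{L^p}
&\lesssim N_j(m)\,2^{-j(\sigma+b)}\norm{g}_{\sigma,p}\norm{v}_{b}.\label{eq:block}
\end{align}
\end{lemma}

We record some consequences. By \eqref{eq:young}, for $\vartheta\ge0$ and $\tau\in(0,T]$,
\begin{equation}\label{eq:semigroup}
\norm{\La w}_{b-\alpha,p}\lesssim\norm{w}_{b,p},\qquad
\norm{P_\tau w}_{b+\vartheta,p}\lesssim\tau^{-\vartheta/\alpha}\norm{w}_{b,p}.
\end{equation}
Put $H(g,v)=\La(g\prec v)-g\prec\La v$. Apply \eqref{eq:block} once with $m=\psi$, and once
with $m=1$ and $\La v$ in place of $v$. Subtracting gives
\begin{equation}\label{eq:H}
\norm{H(g,v)}_{\sigma+b-\alpha,p}\lesssim\norm{g}_{\sigma,p}\norm{v}_b .
\end{equation}
The operations in \eqref{eq:bony}, \eqref{eq:semigroup} and \eqref{eq:H} have smooth values
when their last argument is smooth. By density, their values therefore also satisfy the
vanishing condition in the definition of $\cC^\theta_p$.

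If $\sigma+a+b>0$, then \eqref{eq:block} with $m=1$ shows that the series
\begin{equation}\label{eq:C3}
C_3(g,v,w)=\sum_{|i-j|\le1}\big(\Delta_i(g\prec v)-g\,\Delta_iv\big)\Delta_jw
\end{equation}
converges absolutely and defines a bounded trilinear map
$\cC^\sigma_p\times\cC^a\times\cC^b\to L^p$. For smooth $v$ it equals
$(g\prec v)\odot w-g(v\odot w)$. Hence it is the commutator of \cite[Lemma~2.4]{GIP}.

On $L^p$ functions with spectrum in a fixed ball, $\La$ is bounded and
$P_\tau=e^{-\tau\La}$. Together with \eqref{eq:semigroup}, this shows that $(P_\tau)$ is
strongly continuous on $\cC^b_p$, and that
$\tau\mapsto P_\tau\in L(\cC^a_p,\cC^b_p)$ is norm continuous on $(0,T]$ for all $a,b$.
Write $J^T(G)_t=\int_t^TP_{r-t}G_r\,dr$. Variation of constants on each block gives
\begin{equation}\label{eq:duhamel}
w=P_{T-\cdot}w_T+J^T\big((\La-\partial_t)w\big)\qquad\text{for }w\in C^1([0,T],\cC^a_p),\ a\in\R .
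\end{equation}

Finally, let $B$ be a Banach space and $\gamma\in[0,1)$. We write $C_TB=C([0,T],B)$, and
$\cM^\gamma_TB$ for the space of continuous $w\colon[0,T)\to B$ with
$\norm{w}_{\cM^\gamma_TB}=\sup_{t<T}(T-t)^\gamma\norm{w_t}_B<\infty$.

\section{Schauder and commutator estimates in blow-up spaces}\label{sec:schauder}

For $\gamma\in[0,1)$ and $\theta\in\R$, let $\cL^{\gamma,\theta}_T$ be the space of
$w\in\cM^\gamma_T\cC^\theta_p\cap C_T\cC^{\theta-\alpha}_p$ for which
\[
\norm{w}_{\cL^{\gamma,\theta}_T}=\norm{w}_{\cM^\gamma_T\cC^\theta_p}
+\sup_{s<t\le T}\frac{\norm{w_t-w_s}_{\theta-\alpha,p}}{(t-s)^{1-\gamma}}
+\sup_{s<t<T}\frac{(T-t)^\gamma\norm{w_t-w_s}_{\theta-\alpha,p}}{t-s}
\]
is finite. These spaces increase with $\gamma$. For $\gamma>0$ they are the solution
spaces of \cite{KP}.

\begin{lemma}[Schauder estimate]\label{lem:schauder}
Let $\varphi\in\cC^{\theta-\gamma\alpha}_p$ and $G\in\cM^\gamma_T\cC^{\theta-\alpha}_p$. Then
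$w=P_{T-\cdot}\varphi+J^T(G)$ belongs to $\cL^{\gamma,\theta}_T$, and
\[
\norm{w}_{\cL^{\gamma,\theta}_T}\lesssim
\norm{\varphi}_{\theta-\gamma\alpha,p}+\norm{G}_{\cM^\gamma_T\cC^{\theta-\alpha}_p}.
\]
\end{lemma}

\begin{proof}
Normalize the right-hand side to $1$. By \eqref{eq:semigroup},
$P_{T-\cdot}\varphi$ is bounded in $\cM^\gamma_T\cC^\theta_p$. Put $\tau=T-t$ and
$\lambda=c2^{j\alpha}$. Using \eqref{eq:young} and splitting the integral at its midpoint,
\[
2^{j\theta}\norm{\Delta_jJ^T(G)_t}_{L^p}
\lesssim\lambda\int_t^Te^{-\lambda(r-t)}(T-r)^{-\gamma}dr
\lesssim\tau^{-\gamma}+\lambda e^{-\lambda\tau/2}\tau^{1-\gamma}\lesssim\tau^{-\gamma}.
\]
To see continuity, take $\tilde\gamma\in(\gamma,1)$. The function $(T-t)^{\tilde\gamma}G_t$
has relatively compact range, so $S_nG\to G$ in $\cM^{\tilde\gamma}_T\cC^{\theta-\alpha}_p$.
By the last estimate with $\tilde\gamma$, the continuous $\cC^\theta_p$-valued functions
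$J^T(S_nG)$ converge to $J^T(G)$ locally uniformly on $[0,T)$. Thus
$w\in\cM^\gamma_T\cC^\theta_p$.

Finally, $w_t-w_s=\int_s^t(\La w_r-G_r)\,dr$, and therefore
\[
\norm{w_t-w_s}_{\theta-\alpha,p}\lesssim\int_s^t(T-r)^{-\gamma}dr
\lesssim\min\big\{(t-s)^{1-\gamma},\,(t-s)(T-t)^{-\gamma}\big\}.\qedhere
\]
\end{proof}

\begin{lemma}[Commutators]\label{lem:comm}
Let $\gamma,\sigma\in(0,1)$, $b\in\R$, $\delta=(1-\gamma)\alpha$ and
$h\in C_T\cC^{b+\delta}$. The expressions
\[
C_1(g,h)=P_{T-\cdot}(g\prec h_T)-g\prec P_{T-\cdot}h_T,\qquad
C_2(g,h)=J^T(g\prec h)-g\prec J^T(h)
\]
define bounded bilinear maps into $\cL^{\gamma,\sigma+b+\alpha}_T$, from
$\cC^\sigma_p\times C_T\cC^{b+\delta}$ and from
$\cL^{\gamma,\sigma}_T\times C_T\cC^{b+\delta}$ respectively.
\end{lemma}

\begin{proof}
Let $Y=P_{T-\cdot}h_T\in\cM^\gamma_T\cC^{b+\alpha}$. Then
$(\La-\partial_t)(g\prec Y)=H(g,Y)$, so \eqref{eq:duhamel} gives
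$C_1(g,h)=-J^T(H(g,Y))$. The first claim follows from \eqref{eq:H} and
Lemma~\ref{lem:schauder}.

Now let $Y=J^T(h)$, which lies in $\cM^0_T\cC^{b+\alpha+\delta}$ by
Lemma~\ref{lem:schauder}, and also in $C^1([0,T],\cC^{b-\alpha})$. Since $g$ need not be
differentiable in time, we use the averages
$g^\eps_t=\eps^{-1}\int_{t-\eps}^tg_{r\vee0}\,dr$. They belong to
$C^1([0,T],\cC^{\sigma-\alpha}_p)$, and the definition of the norm gives
\[
\norm{g^\eps_t}_{\sigma,p}+\norm{\partial_tg^\eps_t}_{\sigma-\alpha,p}
\le(T-t)^{-\gamma}\norm{g}_{\cL^{\gamma,\sigma}_T}.
\]
We have $(\La-\partial_t)Y=h$ and $Y_T=0$. The product rule and \eqref{eq:duhamel},
applied to $g^\eps\prec Y$, yield
\[
C_2(g^\eps,h)=J^T\big(\partial_tg^\eps\prec Y-H(g^\eps,Y)\big).
\]
By \eqref{eq:bony} with $\sigma-\alpha<0$, and by \eqref{eq:H}, the argument of $J^T$ is
bounded in $\cM^\gamma_T\cC^{\sigma+b+\delta}_p$. Hence
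\[
\norm{C_2(g^\eps,h)}_{\cL^{\gamma,\sigma+b+\alpha+\delta}_T}
\lesssim\norm{g}_{\cL^{\gamma,\sigma}_T}\norm{h}_{C_T\cC^{b+\delta}}
\]
uniformly in $\eps$. As $\eps\to0$, we have $g^\eps\to g$ in $C_T\cC^{\sigma-\alpha}_p$, so
each block of $C_2(g^\eps,h)$ converges in $C_TL^p$ to the corresponding block of
$C_2(g,h)$. The bound on the three suprema passes to the limit. Since the blocks are
continuous, the spare regularity $\delta>0$ gives continuity on $[0,T)$ with values in
$\cC^{\sigma+b+\alpha}_p$.
\end{proof}

\section{Solving the backward equation}\label{sec:solve}

Let $\beta\in(\frac{2-2\alpha}{3},\frac{1-\alpha}{2}]$ and
$\gamma'\in[\frac{2\alpha+2\beta-1}{\alpha},1)$. We abbreviate
\[
\sigma=\alpha+\beta-1,\qquad\delta=(1-\gamma')\alpha,\qquad\kappa=2\sigma+\beta .
\]
The assumptions on $\beta$ and $\gamma'$ give
\begin{equation}\label{eq:exponents}
\kappa>0,\qquad 0<\delta\le-(\sigma+\beta)<\sigma<1,\qquad
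\beta+\delta+\gamma'\alpha=1+\sigma .
\end{equation}
Vector indices are contracted as follows:
$g\prec Y=\sum_kg^k\prec Y^k$, $g\,\nabla Y=\sum_kg^k\nabla Y^k$,
$\nabla w\odot V=\sum_l\partial_lw\odot V^l$ and
$\nabla Y\odot V=(\nabla Y^k\odot V)_k$. The next three definitions come from
\cite[Section~4]{KP}.

\begin{definition}[Enhanced drift]
For pairs $\cV=(V,\cV_2)$, where $\cV_2$ is defined on $\{0\le t<r\le T\}$, let
\[
\norm{\cV}=\norm{V}_{C_T\cC^{\beta+\delta}}
+\sup_{t<r}(r-t)^{\gamma'}\norm{\cV_2(t,r)}_{\sigma+\beta}.
\]
The space $\cX^{\beta,\gamma'}$ is the closure in this norm of the pairs with
$V\in C_TC^\infty_b(\R^d,\R^d)$ and
\begin{equation}\label{eq:V2}
\cV_2(t,r)=\nabla P_{r-t}V_r\odot V_t .
\end{equation}
\end{definition}

For fixed $t<r$, the right-hand side of \eqref{eq:V2} depends continuously on
$V\in C_T\cC^\beta$, because $P_{r-t}$ is smoothing. So \eqref{eq:V2} holds for every
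$\cV\in\cX^{\beta,\gamma'}$, and $\cV_2$ is continuous on $\{t<r\}$. We put
\[
X=J^T(V)\in\cM^0_T\cC^{1+\sigma},\qquad Z=P_{T-\cdot}V_T\in\cM^{\gamma'}_T\cC^{1+\sigma}.
\]

\begin{definition}[Paracontrolled distributions]
Let $\gamma\in[\gamma',1)$ and $u^{T,\prime}\in(\cC^\sigma_p)^d$. The set
$\cD^\gamma_T=\cD^\gamma_T(\cV,u^{T,\prime})$ consists of the pairs
$(u,u')\in\cL^{\gamma',1+\sigma}_T\times(\cL^{\gamma,\sigma}_T)^d$ such that
\[
u^\sharp:=u-u'\prec X-u^{T,\prime}\prec Z\in\cL^{\gamma,1+2\sigma}_T .
\]
For such a pair and $t<T$, let $U^\sharp=\nabla u-u'\prec\nabla X-u^{T,\prime}\prec\nabla Z$.
It equals $\nabla u^\sharp+\nabla u'\prec X+\nabla u^{T,\prime}\prec Z$, so it takes values
in $(\cC^{2\sigma}_p)^d$. Define
\begin{equation}\label{eq:product}
\begin{aligned}
(\nabla u\odot\cV)_t={}&u'_t\cdot\int_t^T\cV_2(t,s)\,ds+u^{T,\prime}\cdot\cV_2(t,T)
+U^\sharp_t\odot V_t\\
&+C_3(u'_t,\nabla X_t,V_t)+C_3(u^{T,\prime},\nabla Z_t,V_t),
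\end{aligned}
\end{equation}
and $\nabla u\cdot\cV=\nabla u\prec V+\nabla u\succ V+\nabla u\odot\cV$.
\end{definition}

\begin{definition}[Mild solution]
A pair $(u,u')\in\cD^\gamma_T$ is a mild solution of \eqref{eq:pde} with
$f=f^\sharp+f'\prec V$ if
\[
u=P_{T-\cdot}u^T+J^T(\nabla u\cdot\cV-f),\qquad u'=\nabla u-f' .
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $T>0$, $\alpha\in(1,2]$, $p\in[1,\infty]$,
$\beta\in(\frac{2-2\alpha}{3},\frac{1-\alpha}{2}]$,
$\gamma'\in[\frac{2\alpha+2\beta-1}{\alpha},1)$ and $\cV\in\cX^{\beta,\gamma'}$. Suppose that
$f=f^\sharp+f'\prec V$ and $u^T=u^{T,\sharp}+u^{T,\prime}\prec V_T$, where
\begin{align*}
f^\sharp&\in\cM^{\gamma'}_T\cC^{\alpha+2\beta-1}_p,&
f'&\in(\cL^{\gamma',\alpha+\beta-1}_T)^d,\\
u^{T,\sharp}&\in\cC^{(2-\gamma')\alpha+2\beta-1}_p,&
u^{T,\prime}&\in(\cC^{\alpha+\beta-1}_p)^d .
\end{align*}
Then for every $\gamma\in[\gamma',1)$, equation \eqref{eq:pde} has exactly one mild solution
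in $\cD^\gamma_T(\cV,u^{T,\prime})$. This solution lies in
$\cD^{\gamma'}_T(\cV,u^{T,\prime})$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~4.7]{KP}. That theorem assumes in addition that
$f^\sharp\in\cL^{\gamma',\alpha+2\beta-1}_T$ and
$\gamma'<\gamma<\alpha\gamma'/(2-\alpha-3\beta)$. The condition $\gamma<1$ is part of the
definition of the spaces there too.
\end{remark}

\begin{remark}
In the arXiv version of \cite{KP}, the second term of \eqref{eq:product} is printed as
$u^{T,\prime}\prec\cV_2(t,T)$. The full product is needed to recover $\nabla u\odot V$ for
smooth $V$. The two expressions differ by an element of
$\cM^{\gamma'}_T\cC^\kappa_p$ that does not depend on $u$ and can be added to $f^\sharp$.
So Theorem~\ref{thm:main} holds under either reading.
\end{remark}

We prepare the proof with two lemmas. The first estimates the kernel of
\eqref{eq:formal} on the Banach space
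\[
E=(\cC^\sigma_p)^d\times\cC^{\sigma+\beta}_p .
\]
For $\bF=(F',F^\sharp)\in E$ and $w\in\cC^{1+2\sigma}_p$, set
\[
\pi_r\bF=F'\prec V_r+F^\sharp,\qquad
\Lambda_tw=(\nabla w,\ \nabla w\succ V_t+\nabla w\odot V_t)\in E .
\]
Then $\pi_t\Lambda_tw=V_t\cdot\nabla w$, so the kernel in question is
\[
K_{t,r}=\Lambda_tP_{r-t}\pi_r\in L(E),\qquad 0\le t<r\le T .
\]
Each of the three factors is norm continuous, hence so is $K$.

\begin{lemma}\label{lem:K}
We have $\norm{K_{t,r}}_{L(E)}\le M(r-t)^{-\gamma'}$ with $M\lesssim(1+\norm{\cV})^2$.
\end{lemma}

\begin{proof}
Let $\norm{\bF}_E=1$, $F=\pi_r\bF$, $\tau=r-t$ and $R=1+\norm{\cV}$. Since $\delta<\sigma$,
we have $\norm{F}_{\beta+\delta,p}\lesssim R$. By \eqref{eq:semigroup},
\eqref{eq:exponents} and \eqref{eq:bony},
\[
\norm{\nabla P_\tau F}_{\sigma,p}\lesssim R\tau^{-\gamma'},\qquad
\norm{\nabla P_\tau F\succ V_t}_{\sigma+\beta,p}\lesssim R^2\tau^{-\gamma'} .
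\]
Using \eqref{eq:V2}, we write the resonant term as
\begin{equation}\label{eq:split}
\nabla P_\tau F\odot V_t=F'\cdot\cV_2(t,r)
+\sum_{|i-j|\le1}\big(\Delta_i\nabla P_\tau F-F'\Delta_i\nabla P_\tau V_r\big)\cdot\Delta_jV_t .
\end{equation}
As $\sigma+(\sigma+\beta)=\kappa>0$, the first term is $\lesssim R\tau^{-\gamma'}$ in
$\cC^{\sigma+\beta}_p$ by \eqref{eq:bony}. In the series, apply \eqref{eq:block} to
$F'\prec V_r$ and \eqref{eq:young} to $F^\sharp$. The $L^p$ norm of the term $(i,j)$ is at
most a constant times
\[
R^2\,2^{i(1-\sigma-\beta)}e^{-c\tau2^{i\alpha}}\,2^{-i(\beta+\delta)}
=R^2\,2^{-i\kappa}\,2^{i\gamma'\alpha}e^{-c\tau2^{i\alpha}}
\lesssim R^2\,2^{-i\kappa}\tau^{-\gamma'} .
\]
Sum over $i$ and use $L^p\subset\cC^{\sigma+\beta}_p$.
\end{proof}

The second lemma expresses the paracontrolled product as a limit of classical products.

\begin{lemma}\label{lem:limit}
If $(u,u')\in\cD^\gamma_T$, then $\nabla u\odot\cV\in\cM^\gamma_T\cC^{\sigma+\beta}_p$. For
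each $t<T$,
\[
(\nabla u\odot\cV)_t=\lim_{r\downarrow t}\nabla P_{r-t}u_r\odot V_t
\qquad\text{in }\cC^{\sigma+\beta}_p .
\]
\end{lemma}

\begin{proof}
For $t\le r<T$, set
\begin{align*}
D_i(t,r)&=\Delta_i\nabla P_{r-t}u_r-u'_r\,\Delta_i\nabla P_{r-t}X_r
-u^{T,\prime}\Delta_i\nabla P_{r-t}Z_r,\\
\Pi(t,r)&=u'_r\cdot\int_r^T\cV_2(t,s)\,ds+u^{T,\prime}\cdot\cV_2(t,T)
+\sum_{|i-j|\le1}D_i(t,r)\cdot\Delta_jV_t .
\end{align*}
Each $D_i$ is continuous with values in $L^p$. Insert
$u_r=u'_r\prec X_r+u^{T,\prime}\prec Z_r+u^\sharp_r$. Lemma~\ref{lem:block} gives
$\norm{D_i(t,r)}_{L^p}\lesssim2^{-2\sigma i}(T-r)^{-\gamma}$, with a constant depending on
$\cV$, $u^{T,\prime}$ and $(u,u')$. So the terms of the series are
$O(2^{-i\kappa}(T-r)^{-\gamma})$ in $L^p$. The integral is bounded and continuous in
$\cC^{\sigma+\beta}$, because $\gamma'<1$. By \eqref{eq:bony}, $\Pi$ is therefore
continuous on $\{t\le r<T\}$ with values in $\cC^{\sigma+\beta}_p$, and its norm is
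$O((T-r)^{-\gamma})$.

Substituting \eqref{eq:C3} into \eqref{eq:product} shows that
$\Pi(t,t)=(\nabla u\odot\cV)_t$. For $t<r$, the three parts of the series converge
separately. By \eqref{eq:V2},
\[
\nabla P_{r-t}X_r\odot V_t=\int_r^T\cV_2(t,s)\,ds,\qquad
\nabla P_{r-t}Z_r\odot V_t=\cV_2(t,T).
\]
Hence $\Pi(t,r)=\nabla P_{r-t}u_r\odot V_t$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In our abbreviations, $u^{T,\sharp}\in\cC^{\sigma+\beta+\delta}_p$. Thus
$\mathbf u^T=(u^{T,\prime},u^{T,\sharp})\in E$ and
$u^T=\pi_T\mathbf u^T\in\cC^{\beta+\delta}_p$. Also
$\mathbf f=(f',f^\sharp)\in\cM^{\gamma'}_TE$.

\smallskip\noindent\emph{Step 1: the Volterra equation.}
Put $(\cK\bF)_t=\int_t^TK_{t,r}\bF_r\,dr$ and $\bG_t=K_{t,T}\mathbf u^T-\mathbf f_t$, and
consider
\begin{equation}\label{eq:volterra}
\bF=\bG+\cK\bF .
\end{equation}
By Lemma~\ref{lem:K}, $\bG\in\cM^{\gamma'}_TE$. Let $\gamma\in[\gamma',1)$,
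$\bF\in\cM^\gamma_TE$ and $\eta=1-\gamma'$. The function $\cK\bF$ is continuous on $[0,T)$,
by the substitution $r=t+s(T-t)$ and dominated convergence. As in the singular Gronwall
lemma \cite[Section~7.1]{Henry}, induction with the Beta integral gives
\begin{equation}\label{eq:neumann}
\norm{(\cK^n\bF)_t}_E\le
\frac{\Gamma(1-\gamma)\,(M\Gamma(\eta))^n}{\Gamma(1-\gamma+n\eta)}\,
(T-t)^{n\eta-\gamma}\,\norm{\bF}_{\cM^\gamma_TE}.
\end{equation}
So $\sum_n\cK^n$ converges in operator norm on $\cM^\gamma_TE$. Consequently
\eqref{eq:volterra} has exactly one solution in $\cM^\gamma_TE$, and this solution lies in
$\cM^{\gamma'}_TE$.

\smallskip\noindent\emph{Step 2: reformulation.}
Let $\bF=(F',F^\sharp)\in\cM^\gamma_TE$ be arbitrary, and define
\begin{equation}\label{eq:u}
u=P_{T-\cdot}u^T+J^T(\pi\bF),\qquad(\pi\bF)_t=\pi_t\bF_t .
\end{equation}
Since $\pi\bF\in\cM^\gamma_T\cC^\beta_p$, Lemma~\ref{lem:schauder} gives
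$u\in\cL^{\gamma,1+\sigma}_T$. For $t<r<T$, the semigroup property yields
\[
\Lambda_tP_{r-t}u_r=K_{t,T}\mathbf u^T+\int_r^TK_{t,s}\bF_s\,ds .
\]
As $r\downarrow t$, the right-hand side converges in $E$ to
$K_{t,T}\mathbf u^T+(\cK\bF)_t$, and $P_{r-t}u_r\to u_t$ in $\cC^{1+\sigma}_p$. Therefore
$\bF$ solves \eqref{eq:volterra} if and only if, for all $t<T$,
\begin{equation}\label{eq:components}
F'_t=\nabla u_t-f'_t,\qquad
F^\sharp_t=\nabla u_t\succ V_t+\lim_{r\downarrow t}\nabla P_{r-t}u_r\odot V_t-f^\sharp_t .
\end{equation}

\smallskip\noindent\emph{Step 3: existence.}
Let $\bF\in\cM^{\gamma'}_TE$ solve \eqref{eq:volterra}, and define
$u\in\cL^{\gamma',1+\sigma}_T$ by \eqref{eq:u}. Then
$u':=\nabla u-f'$ belongs to $(\cL^{\gamma',\sigma}_T)^d$, and $F'=u'$ by
\eqref{eq:components}. Subtracting the two paraproducts from \eqref{eq:u} gives
\begin{equation}\label{eq:sharp}
u^\sharp=P_{T-\cdot}u^{T,\sharp}+J^T(F^\sharp)+C_1(u^{T,\prime},V)+C_2(u',V).
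\end{equation}
All four terms lie in $\cL^{\gamma',1+2\sigma}_T$, by Lemma~\ref{lem:schauder} and by
Lemma~\ref{lem:comm} with $b=\beta$. Thus $(u,u')\in\cD^{\gamma'}_T\subset\cD^\gamma_T$. By
Lemma~\ref{lem:limit}, the limit in \eqref{eq:components} is $(\nabla u\odot\cV)_t$. Hence
$\pi\bF=\nabla u\cdot\cV-f$, and \eqref{eq:u} says that $(u,u')$ is a mild solution.

\smallskip\noindent\emph{Step 4: uniqueness.}
Let $(u,u')\in\cD^\gamma_T$ be any mild solution, and set
\[
\bF=(\nabla u-f',\ \nabla u\succ V+\nabla u\odot\cV-f^\sharp).
\]
Then \eqref{eq:u} holds. By Lemma~\ref{lem:limit}, $\bF$ lies in $\cM^\gamma_TE$ and
satisfies \eqref{eq:components}. So $\bF$ is the unique solution of \eqref{eq:volterra}.
It determines $u$ through \eqref{eq:u}, and hence $u'=\nabla u-f'$.
\end{proof}

The same formulas give the stability estimate for singular data in
\cite[Theorem~4.12]{KP}.

\begin{corollary}
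In the setting of Theorem~\ref{thm:main}, the map
\[
(\cV,u^{T,\sharp},u^{T,\prime},f^\sharp,f')\longmapsto(u,u',u^\sharp)
\in\cL^{\gamma',1+\sigma}_T\times(\cL^{\gamma',\sigma}_T)^d\times\cL^{\gamma',1+2\sigma}_T
\]
is Lipschitz continuous on bounded sets.
\end{corollary}

\begin{proof}
Take two sets of data in a bounded set, and mark the second with a tilde. The proof of
Lemma~\ref{lem:K} writes $K_{t,r}$ as a sum of terms that are constant, linear or bilinear
in $\cV$, and bounds each of them. Hence
$\norm{K_{t,r}-\tilde K_{t,r}}_{L(E)}\lesssim\norm{\cV-\tilde\cV}(r-t)^{-\gamma'}$. By
\eqref{eq:neumann}, the operators $(1-\cK)^{-1}$ are uniformly bounded on
$\cM^{\gamma'}_TE$. The identity
\[
\bF-\tilde\bF=(1-\cK)^{-1}\big(\bG-\tilde\bG+(\cK-\tilde\cK)\tilde\bF\big)
\]
now shows that $\bF$ is a Lipschitz function of the data. Finally, \eqref{eq:u},
$u'=\nabla u-f'$ and \eqref{eq:sharp} express $u$, $u'$ and $u^\sharp$ through bounded
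multilinear maps of $\bF$ and the data.
\end{proof}

\appendix
\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
For a measure $\mu$, let $\norm{\mu}_*=\int(1+|y|)\,|\mu|(dy)$. This norm is
submultiplicative under convolution. For $\alpha<2$ there is $c_\alpha>0$ such that
\[
\psi(z)=c_\alpha\int\!\!\int_0^\infty\big(1-\cos(2\pi\rho\langle z,\xi\rangle)\big)
\frac{d\rho}{\rho^{1+\alpha}}\,\nu(d\xi)=\psi_0(z)+\psi_1(z),
\]
where $\psi_0$ and $\psi_1$ are the contributions of $\rho\le1$ and $\rho>1$. The function
$\psi_0$ is $C^\infty$, by differentiation under the integral. It is positive away from
$0$, because the support of $\nu$ spans $\R^d$. Moreover $\psi_1=\mu(\R^d)-\cF\mu$ for a
positive symmetric measure $\mu$, and $\norm{\mu}_*<\infty$ since $\alpha>1$. For
$\alpha=2$, take $\psi_0=\psi$ and $\mu=0$.

For $s\ge0$, the function $e^{-s\psi_1}$ is the Fourier transform of the probability
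measure $e^{-s\mu(\R^d)}\sum_ns^n\mu^{*n}/n!$. Its first moment is at most
$s\int|y|\,\mu(dy)$. For $\chi\in C^\infty_c$, the norm
$\norm{\cF^{-1}(\chi e^{-s\psi_0})}_*$ is controlled by the derivatives of
$\chi e^{-s\psi_0}$ up to order $d+2$. Therefore
\[
\norm{\cF^{-1}(\chi\psi)}_*<\infty,\qquad
\norm{\cF^{-1}(\chi e^{-s\psi})}_*\lesssim_\chi
(1+s)^{d+3}\exp\big(-s\min_{\operatorname{supp}\chi}\psi_0\big).
\]
For $j\ge0$, scaling gives $N_j(m)=\norm{\cF^{-1}(m(2^j\cdot)\chi_0)}_*$. Use the
homogeneity of $\psi$, and take $\chi=\chi_0$ or $\chi=z_l\chi_0$ and $s=\tau2^{j\alpha}$.
The claim follows with $c=\frac12\min_{\operatorname{supp}\chi_0}\psi_0>0$. For $j=-1$,
take $\chi=\chi_{-1}$ or $\chi=z_l\chi_{-1}$ and $s=\tau\le T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
The bound \eqref{eq:young} is Young's inequality. For \eqref{eq:block}, let
$k_j=\cF^{-1}(m\chi_j)$. The spectrum of $S_{i-1}g\,\Delta_iv$ lies in a fixed annulus
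dilated by $2^i$. Hence, for a fixed integer $n_0$, the function to be estimated is
\[
x\longmapsto\sum_{|i-j|\le n_0}\int k_j(y)\,\big(S_{i-1}g(x-y)-g(x)\big)\,\Delta_iv(x-y)\,dy .
\]
We have $\norm{\Delta_iv}_{L^\infty}\le2^{-ib}\norm{v}_b$. Since $0<\sigma<1$,
\[
\norm{S_{i-1}g(\cdot-y)-g}_{L^p}
\le|y|\,\norm{\nabla S_{i-1}g}_{L^p}+\norm{S_{i-1}g-g}_{L^p}
\lesssim(1+2^i|y|)\,2^{-i\sigma}\norm{g}_{\sigma,p}.
\]
Minkowski's inequality now gives \eqref{eq:block}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin,
\emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{CC} G.~Cannizzaro and K.~Chouk, Multidimensional SDEs with singular drift and
universal construction of the polymer measure with white noise potential,
\emph{Ann. Probab.} 46 (2018), 1710--1763.

\bibitem{DD} F.~Delarue and R.~Diel, Rough paths and 1d SDE with a time dependent
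distributional drift: application to polymers,
\emph{Probab. Theory Related Fields} 165 (2016), 1--63.

\bibitem{Fitoussi} M.~Fitoussi, Heat kernel estimates for stable-driven SDEs with
distributional drift, arXiv:2303.08451.

\bibitem{FIR} F.~Flandoli, E.~Issoglio and F.~Russo, Multidimensional stochastic
differential equations with distributional drift,
\emph{Trans. Amer. Math. Soc.} 369 (2017), 1665--1688.

\bibitem{Friedman} A.~Friedman, \emph{Partial Differential Equations of Parabolic Type},
Prentice-Hall, 1964.

\bibitem{GIP} M.~Gubinelli, P.~Imkeller and N.~Perkowski, Paracontrolled distributions and
singular PDEs, \emph{Forum Math. Pi} 3 (2015), e6.

\bibitem{HWW} Z.~Hao, Z.~Wang and M.~Wu, Schauder's estimates for nonlocal equations with
singular L\'evy measures, arXiv:2002.09887.

\bibitem{Henry} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations},
Lecture Notes in Math. 840, Springer, 1981.

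\bibitem{KP22} H.~Kremp and N.~Perkowski, Multidimensional SDE with distributional drift
and L\'evy noise, \emph{Bernoulli} 28 (2022), 1757--1783.

\bibitem{KP} H.~Kremp and N.~Perkowski, Fractional Kolmogorov equations with singular
paracontrolled terminal conditions, \emph{J. Theoret. Probab.} 38 (2025), article~39.
Statement numbers refer to the September 2023 version, arXiv:2309.14733.

\bibitem{MP} S.~Menozzi and S.~Pagliarani, On heat kernel estimates for Brownian SDEs with
distributional drift, arXiv:2605.18505.

\bibitem{Perkowski} N.~Perkowski, \emph{Studies of Robustness in Stochastic Analysis and
Mathematical Finance}, doctoral thesis, Humboldt-Universit\"at zu Berlin, 2014.

\bibitem{PvZ} N.~Perkowski and W.~van Zuijlen, Quantitative heat kernel estimates for
diffusions with distributional drift, arXiv:2009.10786.

\bibitem{Sztonyk} P.~Sztonyk, Regularity of harmonic functions for anisotropic fractional
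Laplacians, \emph{Math. Nachr.} 283 (2010), 289--311.

\end{thebibliography}
\end{document}
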